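\documentclass[12pt]{amsart}

\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Cas}{\operatorname{Cas}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\spp}{\mathfrak{sp}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}

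\begin{document}

\title{Irreducible Harish-Chandra modules in complex rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $(\g,K)$ be one of the classical symmetric pairs in complex rank introduced by Etingof in \cite{E}, Section 3. Thus $K$ is one of $GL_t$, $O_t$, $Sp_{2t}$ or a product of two of them, and $\g=\kk\oplus\p$ is a Lie algebra in the Deligne category $\Rep(K)$. The basic examples of Harish-Chandra modules are the dual spherical principal series ${\mathcal I}(\chi)$, labeled by central characters. For the pair $(\kk\oplus\kk,K)$ they are the central quotients $U_\chi$ of $U(\kk)$.

It is shown in \cite{E} that the algebra $U_\chi$ is simple for generic $\chi$ and $t$, and that for $GL_t$ it is not simple on a family of characters $\chi_{\lambda,\mu}$ (\cite{E}, Proposition 3.24). Problem 3.23 of \cite{E} asks for the set $\Sigma$ of all $\chi$ such that $U_\chi$ is not simple, and Problem 3.27 asks when ${\mathcal I}(\chi)$ is reducible for a general pair. For transcendental $t$, Utiralova and Hu \cite{UH} constructed a family of bimodules of finite $K$-type and obtained further points of $\Sigma$. They left open the classification of irreducible bimodules of finite $K$-type.

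The goal of this paper is to settle these questions by classifying all irreducible Harish-Chandra modules. We treat every pair of \cite{E} (group type, AI, AII, AIII, BDI, CII, DIII, CI), assuming only that the tautological objects have non-integer dimension. Call a central character {\it rational} if the generating series of its values on the Gelfand invariants is a rational function (Definition \ref{rat}).

\begin{theorem}\label{main}
(i) Irreducible Harish-Chandra modules are in bijection with triples $(\nu,n,E)$, where $\nu$ is a character of an explicit polynomial subalgebra $Z_0\subset Z(\g)$, $n\ge0$, and $E$ is an irreducible module over an algebra $H_n$ built from graded affine Hecke algebras of type $A$ or $B$. The module $L(\nu,E)$ attached to a triple is the unique irreducible quotient of a standard module $\Delta(\nu,E)$. The standard modules with $n=0$ are the nonzero modules ${\mathcal I}(\chi)$.

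(ii) The following conditions are equivalent: the central character of $\Delta(\nu,E)$ is rational; $\Delta(\nu,E)$ is reducible; $L(\nu,E)$ has finite $K$-type.
\end{theorem}

For instance, irreducible Harish-Chandra bimodules for $GL_t$ are labeled by a central character and two multisegments. In terms of the generators $C_k$ of the center used in \cite{E}, the set $\Sigma$ for $GL_t$ consists of the characters with
$$
t+\sum_{k\ge1}\chi(C_k)\frac{z^k}{k!}=\sum_{j=1}^r\frac{e^{a_jz}-e^{b_jz}}{e^{z/2}-e^{-z/2}}
$$
for some $r$ and some $a_j,b_j\in\CC$. We do not obtain closed formulas for the $K$-multiplicities of $L(\nu,E)$, and we do not consider the variants of the pairs in which one parameter is frozen at a positive integer (\cite{E}, Remark 3.7).

Several of our tools are known. The functors to Hecke modules are versions of those of Arakawa and Suzuki \cite{AS}, Etingof, Freund and Ma \cite{EFM}, and Ciubotaru and Trapa \cite{CT}; see also \cite{Ca,CW}. In group type, our category of operators is essentially the affine oriented Brauer category of \cite{BCNR} or the affine Brauer category of \cite{RS}, which goes back to Nazarov \cite{N}. Basis theorems for these two categories are proved in \cite{BCNR,RS}. The passage from a triangular basis to a classification of irreducibles is standard (see e.g. \cite{B}). Rational generating series appear as admissibility conditions for cyclotomic quotients \cite{AMR,SW}, and as a finiteness condition for decorated cobordisms \cite{Kh}. In group type, the existence of a nontrivial ideal in $U_\chi$ for rational $\chi$ can also be extracted from the cyclotomic basis theorems of \cite{BCNR,RS}. Our proof of Theorem \ref{main}(ii) does not use cyclotomic quotients. It rests on a support argument (Lemma \ref{key}) which gives both directions for all pairs at once.

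The paper is arranged in the following way.

In Section 2, we describe all the pairs in a uniform manner and introduce operators on multiplicity spaces.

In Section 3, we find a basis for these operators and define $H_n$.

In Sections 4 and 5, we prove the classification and the reducibility criterion.

In Section 6, we apply them to spherical principal series and to bimodules.

\section{Preliminaries}

\subsection{Conventions}

The ground field is $\CC$. We denote by $V$ the tautological object of $\Rep(K)$, or by $V,U$ the two tautological objects if $K$ has two factors. Their dimensions are not integers, so $\Rep(K)$ is semisimple \cite{De}. Unadorned $\Hom$ and $\End$ are taken in ${\rm Ind}\Rep(K)$. Formulas involving elements of objects are shorthand for identities between morphisms.

A $(\g,K)$-module is a $\g$-module in ${\rm Ind}\Rep(K)$ on which $\kk$ acts by its natural action. It is a Harish-Chandra module if it is finitely generated and finite under the center $Z(\g)$ of $U(\g)$. It has finite $K$-type if every simple object of $\Rep(K)$ occurs in it with finite multiplicity.

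\subsection{Symmetric pairs}

Each pair is described by an object $W=\bigoplus_bW_b$ and an involution $J\in\End(W)$, as in the following table. The summands $W_b$ are shown in square brackets, and we call the indices $b$ {\it colors}.

\medskip
{\small
\begin{center}
\begin{tabular}{l|l|l|l}
type & $K$ & $W$ & $J$\\ \hline
group & $GL_t$ & $[V]\oplus[V^*]\oplus[V]\oplus[V^*]$ & swaps the halves\\
group & $O_t$, $Sp_{2t}$ & $[V]\oplus[V]$ & swaps the halves\\
AI, AII & $O_t$, $Sp_{2t}$ & $[V]\oplus[V^*]$ & swaps via $V\cong V^*$\\
AIII & $GL_t\times GL_s$ & $[V\oplus U]\oplus[V^*\oplus U^*]$ & $(1,-1,1,-1)$\\
BDI, CII & $O_t\times O_s$, $Sp_{2t}\times Sp_{2s}$ & $[V\oplus U]$ & $(1,-1)$\\
DIII, CI & $GL_t$ & $[V\oplus V^*]$ & $(1,-1)$
\end{tabular}
\end{center}}
\medskip

The object $W$ has an evident nondegenerate form pairing $W_b$ with $W_{b^*}$. Here $b^*\ne b$ in the first, third and fourth rows, and $b^*=b$ in the others; in group type the two halves are orthogonal. The form is skew for the group type $Sp_{2t}$ and for CII, CI, and it is symmetric otherwise. Write $\dagger$ for the adjoint. Then $\g$ is the skew-adjoint part of $\bigoplus_bW_b\otimes W_b^*$, and $\kk,\p$ are the $\pm1$-eigenobjects of conjugation by $J$.

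Let $\pi_b$ be the projection to $W_b$, and define $\theta b$ by $JW_b=W_{\theta b}$. The following facts are read off from the table and the definition of Deligne categories.

\begin{itemize}
\item[(F1)] One has $J^\dagger=\pm J$, $\pi_b^\dagger=\pi_{b^*}$ and $J\pi_b=\pi_{\theta b}J$. The group generated by $*$ and $\theta$ is transitive on colors.
\item[(F2)] The elements $\pi_bJ^\epsilon$, $\epsilon\in\{0,1\}$, form a basis of $\End(W)$.
\item[(F3)] The space $\Hom(\one,W^{\otimes m})$ has a basis of perfect matchings of $m$ points, with every edge labeled by some $\pi_bJ^\epsilon$.
\end{itemize}

Let $b_0$ be the first color, $\pi=\pi_{b_0}$, and $N=\dim W_{b_0}$. Equip $\g$ with the form $\frac12\Tr_W(XY)$. Let $\Omega=\Omega^\kk+\Omega^\p$ be the inverse of this form and $\Cas$ the Casimir element. The usual formulas for classical Lie algebras give
\begin{equation}\label{omega}
\Omega|_{W\otimes W}=\delta\sigma+(\text{a sum of morphisms factoring through }\one),
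\end{equation}
where $\sigma$ is the flip and $\delta=\sum_b\pi_b\otimes\pi_b$. On $W$, $\Cas$ is the scalar $\kappa=N$, $N-1$ or $N+1$, for $\g$ of type $\gl$, $\oo$ or $\spp$ respectively. The Casimir element $\Cas^\kk$ for the restricted form acts on $V$ by $\kappa/2$ in group type, by $(N\mp1)/2$ for AI, AII, by $\dim V\mp1$ for BDI, CII, and by $\dim V$ in the remaining cases; similarly for $U$. Hence
\begin{equation}\label{ac}
\kappa-2\Cas^\kk|_W=a+cJ.
\end{equation}
Here $a=1$ for AI, BDI, CI; $a=-1$ for AII, CII, DIII; and $a=0$ otherwise. Also $c=\dim U-\dim V$ for AIII, BDI, CII, and $c=0$ otherwise.

\subsection{Operators on multiplicity spaces}

For a $\g$-module $M$ put
$$
x=\Omega|_{M\otimes W}+\kappa/2=\tfrac12(\Cas|_{M\otimes W}-\Cas|_M).
$$
This endomorphism of $M\otimes W$ is $\g$-linear, natural in $M$, and commutes with the $\pi_b$. The partial traces $T_d=\Tr_W(\pi x^d)$ are therefore given by elements of $Z(\g)$, the Gelfand invariants. In particular $T_0=N$.

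\begin{definition}\label{rat}
A character $\chi$ of $Z(\g)$ is {\it rational} if the series $\sum_{d\ge0}\chi(T_d)u^{-d-1}$ is a rational function of $u$. Equivalently, there are numbers $q_0,\dots,q_r$, not all zero, such that
\begin{equation}\label{rec}
\sum_{d=0}^rq_d\,\chi(T_{d+l})=0\qquad\text{for all }l\ge0.
\end{equation}
\end{definition}

For a $(\g,K)$-module $M$ let
$$
\Phi_m(M)=\Hom(\one,M\otimes W^{\otimes m}).
$$
The functor $\Phi_m$ is exact and commutes with direct sums. It is represented by the projective module $P_m=U(\g)\otimes_{U(\kk)}(W^{\otimes m})^*$. Every simple object of $\Rep(K)$ occurs in some $W^{\otimes m}$. So $M=0$ if all $\Phi_m(M)$ vanish, and $M$ has finite $K$-type if and only if they are all finite dimensional.

Let $\A(m,m')=\Phi_{m'}(P_m)$ be the space of natural transformations $\Phi_m\to\Phi_{m'}$. By projectivity, the submodule $M'$ generated by $v\in\Phi_m(M)$ satisfies $\Phi_{m'}(M')=\A(m,m')v$. We will use the following transformations.

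1. The algebra $\End(W)^{\otimes m}\rtimes S_m$ acts on $\Phi_m$. It contains the projections $\pi_b^{(i)}$ in the $i$-th factor, and the hyperoctahedral group $\Gamma_m$ generated by the transpositions $s_i$ and the involutions $J_i$. It has a basis ${\mathcal B}_m$ consisting of the products $(\pi_{b_1}\otimes\dots\otimes\pi_{b_m})\gamma$, $\gamma\in\Gamma_m$.

2. Applying $x$ to $(M\otimes W^{\otimes(i-1)})\otimes W$, we get operators
$$
x_i=\Omega_{0i}+\Omega_{1i}+\dots+\Omega_{i-1,i}+\kappa/2,\qquad 1\le i\le m,
$$
where the index $0$ refers to $M$. They commute with each other by naturality, and they commute with all $\pi_b^{(j)}$.

3. Let ${\rm coev}:\one\to W\otimes W$ and ${\rm ev}:W\otimes W\to\one$ be given by the form, with the sign of ${\rm ev}$ chosen so that ${\rm ev}\circ(f\otimes1)\circ{\rm coev}=\Tr f$. We have $\g$-linear maps
$$
(\pi x^d\otimes1)(1\otimes{\rm coev}):M\to M\otimes W^{\otimes2},\qquad
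(1\otimes{\rm ev})(\pi x^d\otimes1):M\otimes W^{\otimes2}\to M.
$$
Tensoring them on the right with $W^{\otimes(m-2)}$, we get $\iota_d:\Phi_{m-2}\to\Phi_m$ and $\tau_d:\Phi_m\to\Phi_{m-2}$.

The two maps above intertwine the Casimir operators, and $2(x_1+x_2)=\Cas|_{M\otimes W\otimes W}-\Cas|_M$. Together with the naturality of $x$, this gives
\begin{equation}\label{cups}
\begin{gathered}
x_1\iota_d=-x_2\iota_d=\iota_{d+1},\qquad x_{i+2}\iota_d=\iota_dx_i,\qquad \pi^{(1)}\iota_d=\iota_d,\\
\tau_dx_1=-\tau_dx_2=\tau_{d+1},\qquad \tau_dx_{i+2}=x_i\tau_d,\qquad\tau_d\pi^{(1)}=\tau_d,\\
\tau_l\iota_d=T_{d+l}.
\end{gathered}
\end{equation}
In the last formula, $T_{d+l}$ acts on the factor $M$.

\section{A basis theorem}

\subsection{Diagrams}

Every element of $\A(m,m')$ comes from a morphism $W^{\otimes m}\to U(\g)\otimes W^{\otimes m'}$, with $U(\g)$ acting on $M$. The PBW theorem gives a filtration of $\A$, compatible with composition, such that
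$$
\gr\A(m,m')=\Hom(W^{\otimes m},S\p\otimes W^{\otimes m'}).
$$
Composition in $\gr\A$ uses the product of $S\p$.

Let $y$ be $\Omega^\p$, regarded as an endomorphism of $W$ with coefficients in $S\p$. It commutes with the $\pi_b$ and satisfies $y^\dagger=JyJ=-y$. The symbol of $x_i$ is $y_i$, the copy of $y$ in the $i$-th factor. The symbol of $T_d$ is $p_d=\Tr(\pi y^d)$. Let $D$ be the set of all positive integers for the group type $GL_t$ and for AI, AII, and the set of even positive integers otherwise.

A {\it diagram} is a perfect matching of $m$ inputs and $m'$ outputs in which each strand has a label $\pi_bJ^\epsilon y^d$, $d\ge0$. The label is read along an orientation of the strand fixed in advance. A diagram defines an element of $\gr\A(m,m')$.

\begin{proposition}\label{graded}
The algebra $(S\p)^K$ is the polynomial algebra in the $p_d$, $d\in D$. The diagrams form a basis of $\gr\A(m,m')$ over it.
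\end{proposition}

\begin{proof}
By rigidity we may assume $m=0$. Identify $W\otimes W^*$ with $W\otimes W$. Then $\p$ is obtained by taking the color-preserving part of $W\otimes W$ and passing to coinvariants of the commuting involutions $X\mapsto-X^\dagger$ and $X\mapsto-JXJ$. So $\Hom(\one,S^k\p\otimes W^{\otimes m'})$ is the space of coinvariants of $(\ZZ_2\times\ZZ_2)^k\rtimes S_k$ in a subspace of $\Hom(\one,(W\otimes W)^{\otimes k}\otimes W^{\otimes m'})$. By (F3), this subspace has a basis of labeled matchings compatible with colors. By (F1), the group permutes this basis up to signs, and the signs do not depend on $t,s$. The coinvariants thus have a basis indexed by the orbits whose stabilizers act with trivial sign.

Draw a labeled matching as a graph with $m'$ endpoints and $k$ oriented bivalent vertices. The first involution reverses the orientation of a vertex, and the second changes $\epsilon$ on both sides of it. On a component with endpoints, there is exactly one way to orient all the vertices along the component and make $\epsilon=0$ on all edges but the first. The result is a strand labeled $\pi_bJ^\epsilon y^d$, up to a nonzero factor. Hence stabilizers act only on the closed components. This proves that the diagrams form a basis over the span of closed graphs, which is $(S\p)^K$.

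A closed component is $\Tr(\pi_bJ^\epsilon y^d)$ with $d\ge1$. If $\epsilon=1$ it vanishes, since moving one $y$ around the trace changes its sign. Moreover,
$$
\Tr(\pi_by^d)=(-1)^d\Tr(\pi_{b^*}y^d)=(-1)^d\Tr(\pi_{\theta b}y^d).
$$
So every closed component is $0$ or $\pm p_d$. If $d\notin D$, then $d$ is odd and $b_0$ is fixed by $*$ or by $\theta$, so $p_d=0$. Distinct monomials in the $p_d$, $d\in D$, belong to distinct orbits, so it remains to see that each is nonzero. If a stabilizer acted by a nontrivial sign, the monomial would also vanish for the classical pair of any rank. But there $p_d$ restricts to a nonzero multiple of the $d$-th power sum on a Cartan subspace of $\p$.
\end{proof}

It follows that $Z_0:=\CC[T_d:d\in D]\subset Z(\g)$ is a polynomial algebra.

\subsection{A triangular basis}

A {\it cup diagram} from $n$ to $n+2k$ consists of $k$ disjoint pairs of outputs, joined by labeled strands called cups. The other outputs are joined in order to the inputs by identity strands. The symbol of $\iota_d$ is the cup on $\{1,2\}$ with label $\pi y^d$. By (F1), the group $\Gamma_2$ takes this cup, up to sign, to the cup with any label $\pi_bJ^\epsilon y^d$. So for every cup diagram we can choose an operator
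$$
\alpha=\gamma\,\iota_{d_1}\cdots\iota_{d_k},\qquad\gamma\in\Gamma_{n+2k},
$$
whose symbol is this diagram up to sign. Let ${\rm Cup}(n,n+2k)$ be the set of chosen operators. Dually, choose a set ${\rm Cap}(n+2k,n)$ of operators $\beta=\tau_{d_1}\cdots\tau_{d_k}\gamma$. For $k=0$ both sets consist of the identity.

Let $\A^{<n}$ be the span of all compositions passing through some $\Phi_{n'}$ with $n'<n$.

\begin{proposition}\label{tri}
(i) The space $\A(m,m')$ has a $Z_0$-basis consisting of the operators
$$
\alpha\,x_1^{d_1}\cdots x_j^{d_j}\,w\,\beta,\qquad j\ge0,\ \ \alpha\in{\rm Cup}(j,m'),\ \ w\in{\mathcal B}_j,\ \ \beta\in{\rm Cap}(m,j).
$$

(ii) The basis elements with $j<n$ form a $Z_0$-basis of $\A^{<n}(m,m')$.
\end{proposition}

\begin{proof}
(i) Up to sign, the symbols of these operators are the diagrams.

(ii) We use induction on $n$, the case $n=0$ being trivial. By (i), $\A^{<n}(m,m')$ is spanned by products $\phi\beta$ with $\beta\in{\rm Cap}(m,j)$, $j<n$, and $\phi\in\A(j,m')$. Expand $\phi$ in the basis. A term without caps, composed with $\beta$, is a basis element with index $j$. A term with caps lies in $\A^{<j}\subset\A^{<n-1}$, and the induction hypothesis applies.
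\end{proof}

\subsection{Hecke algebras}

\begin{definition}
Let $H_0=\CC$. For $n\ge1$, let $H_n$ be generated by $\End(W)^{\otimes n}\rtimes S_n$ and commuting elements $x_1,\dots,x_n$, which commute with all $\pi_b^{(j)}$ and satisfy
\begin{align*}
s_ix_is_i&=x_{i+1}-\delta_{i,i+1}s_i,& s_ix_j&=x_js_i\quad(j\ne i,i+1),\\
J_nx_nJ_n&=-x_n+a+cJ_n,& J_nx_j&=x_jJ_n\quad(j<n).
\end{align*}
Here $\delta_{i,i+1}=\sum_b\pi_b^{(i)}\pi_b^{(i+1)}$, and $a,c$ are given by \eqref{ac}.
\end{definition}

\begin{proposition}\label{hecke}
There is an algebra isomorphism
$$
Z_0\otimes H_n\cong\A(n,n)/\A^{<n}(n,n).
$$
The right module $\A(n,m)/\A^{<n}(n,m)$ over this algebra is free with basis ${\rm Cup}(n,m)$.
\end{proposition}

\begin{proof}
We check the relations; the two on the right are clear. We have $x_{i+1}=s_ix_is_i+\Omega_{i,i+1}$, and $\Omega_{i,i+1}\equiv\delta_{i,i+1}s_i$ modulo $\A^{<n}$ by \eqref{omega}. Conjugation by $J_n$ fixes $\Omega_{jn}^\kk$ and negates $\Omega^\p_{jn}$, so
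$$
J_nx_nJ_n+x_n=2\sum_{j=0}^{n-1}\Omega^\kk_{jn}+\kappa.
$$
On $\Phi_n$ the total action of $\kk$ is zero. Hence $\sum_{j<n}\Omega^\kk_{jn}$ acts as $-\Cas^\kk$ in the last factor, and \eqref{ac} gives the required relation.

The relations show that $H_n$ is spanned by the elements $x_1^{d_1}\cdots x_n^{d_n}w$, $w\in{\mathcal B}_n$. Both assertions now follow from Proposition \ref{tri}. In particular, these elements form a basis of $H_n$.
\end{proof}

Let $H_n^A$ be the degenerate affine Hecke algebra of $GL_n$. It is generated by $S_n$ and $\CC[x_1,\dots,x_n]$, subject to the first line of relations above with $\delta_{i,i+1}=1$. Let $H^B_n(c)$ be the graded affine Hecke algebra of type $B_n$. It is generated by $\Gamma_n$ and $\CC[x_1,\dots,x_n]$, subject to both lines with $\delta_{i,i+1}=1$ and $a=0$. These algebras are finite over their centers \cite{L}, so their irreducible modules are finite dimensional. Irreducible $H_n^A$-modules are labeled by multisegments of total length $n$, that is, by multisets of strings $\{h,h+1,\dots,h+k-1\}\subset\CC$ whose lengths add up to $n$ (\cite{Z}; see \cite{Su} for the degenerate case).

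\begin{proposition}\label{morita}
The algebra $H_n$ is Morita equivalent to
\begin{itemize}
\item $\bigoplus_{r=0}^nH_r^A\otimes H^A_{n-r}$ for the group type $GL_t$;
\item $H_n^A$ for the group types $O_t$, $Sp_{2t}$ and for AI, AII;
\item $\bigoplus_{r=0}^nH_r^B(c)\otimes H^B_{n-r}(c)$ for AIII;
\item $H_n^B(c)$ for BDI, CII, DIII, CI.
\end{itemize}
Its irreducible modules are finite dimensional.
\end{proposition}

\begin{proof}
Replacing $x_i$ by $x_i-a/2$, we may assume $a=0$. In the first and third cases put $e_r=\pi^{\otimes r}\otimes\pi_{b_0^*}^{\otimes(n-r)}$ for $0\le r\le n$. In the other cases use the single idempotent $e_n=\pi^{\otimes n}$. Every $\pi_{b_1}\otimes\dots\otimes\pi_{b_n}$ is $\Gamma_n$-conjugate to exactly one $e_r$. Hence $H_n$ is Morita equivalent to $\bigoplus_re_rH_ne_r$, and every module $E$ equals $\sum_{\gamma,r}\gamma e_rE$.

The algebra $e_rH_ne_r$ has the basis $x_1^{d_1}\cdots x_n^{d_n}\gamma e_r$, where $\gamma$ runs over the stabilizer of $e_r$. This stabilizer is $S_r\times S_{n-r}$ if $\theta$ moves the colors, and $\Gamma_r\times\Gamma_{n-r}$ if it fixes them. The relations of the listed algebras are among the defining relations of $H_n$, except for those involving $J_r$ in type AIII. To get these, conjugate $J_n$ by $s_r\cdots s_{n-1}$. Each transposition exchanges two different colors, so $\delta_{i,i+1}$ acts by zero and the $x_i$ are simply permuted. Thus the listed algebras map to $\bigoplus_re_rH_ne_r$, and the standard spanning monomials go to a basis.
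\end{proof}

\section{Classification of irreducible modules}

Let $\nu$ be a character of $Z_0$ and $E$ an irreducible $H_n$-module. We regard $E$ as a $Z_0\otimes H_n$-module via $\nu$. Let $\overline P_n$ be the quotient of $P_n$ by the images of all homomorphisms $P_{n'}\to P_n$ with $n'<n$. Then $\Phi_m(\overline P_n)=\A(n,m)/\A^{<n}(n,m)$, and $Z_0\otimes H_n$ acts on $\overline P_n$ on the right.

\begin{definition}
The {\it standard module} attached to $(\nu,E)$ is
$$
\Delta(\nu,E)=\overline P_n\otimes_{Z_0\otimes H_n}E.
$$
\end{definition}

By Proposition \ref{hecke},
\begin{equation}\label{std}
\Phi_m(\Delta(\nu,E))=\bigoplus_{\alpha\in{\rm Cup}(n,m)}\alpha\otimes E.
\end{equation}
This space is zero unless $m-n$ is even and nonnegative. It equals $E$ for $m=n$, and it is infinite dimensional for $m=n+2$.

\begin{theorem}\label{class}
The module $\Delta(\nu,E)$ is a Harish-Chandra module on which $Z(\g)$ acts by a character extending $\nu$. It has a unique irreducible quotient $L(\nu,E)$. Every irreducible $(\g,K)$-module is isomorphic to $L(\nu,E)$ for exactly one triple $(\nu,n,E)$, with $E$ taken up to isomorphism.
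\end{theorem}

\begin{proof}
The module $\Delta=\Delta(\nu,E)$ is generated by any nonzero vector of $\Phi_n(\Delta)=E$. So it is finitely generated, and its $\g$-endomorphisms are scalars by Schur's lemma for $E$. This proves the first claim. A submodule $M'\subset\Delta$ is proper if and only if $\Phi_n(M')=0$. Hence the sum of all proper submodules is proper, which proves the second claim.

Let $M$ be irreducible, and let $n$ be minimal with $E:=\Phi_n(M)\ne0$. Every nonzero vector of $E$ generates $M$, so $E$ is an irreducible $\A(n,n)$-module. It is killed by $\A^{<n}(n,n)$, so it is an irreducible $Z_0\otimes H_n$-module. This algebra has countable dimension, so by Dixmier's lemma $Z_0$ acts by a character $\nu$. The evaluation map $P_n\otimes E\to M$ factors through $\Delta(\nu,E)$, whence $M\cong L(\nu,E)$. Applied to $L(\nu,E)$, this procedure returns $(\nu,n,E)$, which gives uniqueness.
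\end{proof}

\begin{remark}
The number $n$ is the least number of boxes in the partitions labeling a $K$-type of $L(\nu,E)$. So Theorem \ref{class} is a classification by lowest $K$-types.
\end{remark}

\section{Reducibility and finite $K$-type}

Fix $\Delta=\Delta(\nu,E)$, with $E$ an $H_n$-module. Let $\chi$ be its central character and $L=L(\nu,E)$.

\subsection{Supports of multiplicity spaces}

Let $m=n+2k$ with $k\ge1$, and let $R=\CC[x_1,\dots,x_m]$. Filter $\Phi_m(\Delta)$ by the subspaces $\A_{\le d}(n,m)E$. By Proposition \ref{tri}, the $d$-th term is the sum of those $\alpha\otimes E$ in \eqref{std} for which $\alpha$ has degree at most $d$.

A {\it shape} $\omega$ is a cup diagram from $n$ to $m$ in which the exponents of $y$ are forgotten. There are finitely many shapes, and
$$
\gr\Phi_m(\Delta)=\bigoplus_\omega G_\omega,
$$
where $G_\omega$ is spanned by the classes of $\alpha\otimes E$ with $\alpha$ of shape $\omega$. The group $\Gamma_m$ permutes the $G_\omega$.

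The operator $x_i$ acts on this graded space as $y_i$. If $i$ is joined to an input, then $y_i$ acts on $G_\omega$ by zero, because $E$ lies in degree $0$. If $\{i,j\}$ is a cup with label $\pi_bJ^\epsilon y^d$, then $y_i$ raises $d$ by one up to sign, and $y_i+(-1)^\epsilon y_j$ acts by zero. Let $Y_\omega\subset\CC^m$ be the subspace defined by these linear equations. Then
\begin{equation}\label{free}
G_\omega\cong\CC[Y_\omega]\otimes E\quad\text{as a graded }\CC[y_1,\dots,y_m]\text{-module}.
\end{equation}
In particular, $\Phi_m(\Delta)$ is a finitely generated $R$-module.

Put $\xi=(1,-1,0,\dots,0)\in\CC^m$. Then $\xi\in Y_\omega$ if and only if $\omega$ contains the cup $\{1,2\}$ with $\epsilon=0$. Call $\omega$ {\it special} if, in addition, this cup has color $b_0$. Any shape can be made special by an element of $\Gamma_m$. Finally, for a $(\g,K)$-module $M$ let
$$
B(M)=\sum_{d\ge0}\iota_d\Phi_{m-2}(M)\subset\Phi_m(M).
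$$
By \eqref{cups}, this is an $R$-submodule.

\begin{lemma}\label{key}
There is a polynomial $F\in R$ whose leading homogeneous part does not vanish at $\xi$, and such that $\pi^{(1)}F\,\Phi_m(\Delta)\subset B(\Delta)$.
\end{lemma}

\begin{proof}
Let $Q$ be the quotient of $\Phi_m(\Delta)$ by the $R$-submodule $B(\Delta)+(1-\pi^{(1)})\Phi_m(\Delta)$, with the quotient filtration. Suppose $\xi\in Y_\omega$. If $\omega$ is special, then $G_\omega$ is spanned by symbols of elements of $B(\Delta)$. If it is not, then $\pi^{(1)}$ kills $G_\omega$. In both cases $G_\omega$ maps to zero in $\gr Q$.

For each $\omega$ with $\xi\notin Y_\omega$, choose a linear form vanishing on $Y_\omega$ but not at $\xi$. The product $f$ of these forms annihilates $\gr Q$, and $f(\xi)\ne0$. By \eqref{free}, $\gr Q$ is generated by its degree zero part, which has a finite basis $v_1,\dots,v_r$. Therefore the $v_i$ generate $Q$, and
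$$
f(x)v_i=\sum_jh_{ij}(x)v_j,\qquad\deg h_{ij}<\deg f.
$$
The polynomial $F=\det(f\cdot{\rm Id}-(h_{ij}))$ annihilates $Q$, and its leading part is $f^r$. Since $\pi^{(1)}$ is the identity on $B(\Delta)$, the lemma follows.
\end{proof}

\subsection{The criterion}

\begin{theorem}\label{crit}
The following conditions are equivalent:

(a) $\chi$ is rational;

(b) $\Delta$ is reducible;

(c) $L$ has finite $K$-type.

\noindent If they hold, then $\Delta$ has infinite length.
\end{theorem}

\begin{proof}
(b)$\Rightarrow$(a). Let $M'\subset\Delta$ be a nonzero proper submodule, and let $m$ be minimal with $\Phi_m(M')\ne0$. Then $m=n+2k$ with $k\ge1$. Take a nonzero $v\in\Phi_m(M')$. After applying an element of $\Gamma_m$, we may assume that the symbol of $v$ has a nonzero component in $G_\omega$ for a special $\omega$.

Let $F$ be as in Lemma \ref{key}. Its leading part is a nonzero function on $Y_\omega$, since $\xi\in Y_\omega$. Also $\pi^{(1)}$ preserves every summand of $\gr\Phi_m(\Delta)$ and is the identity on $G_\omega$. So by \eqref{free}, the vector $v'=\pi^{(1)}Fv\in\Phi_m(M')$ is nonzero. It lies in $B(\Delta)$, so
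$$
v'=\sum_{d=0}^r\iota_dw_d
$$
with $w_d\in\Phi_{m-2}(\Delta)$ not all zero. By the minimality of $m$ and \eqref{cups},
$$
0=\tau_lv'=\sum_{d=0}^r\chi(T_{d+l})w_d\qquad\text{for all }l\ge0.
$$
Applying a linear functional which does not kill all the $w_d$, we obtain \eqref{rec}.

(a)$\Rightarrow$(c). We show by induction on $m$ that $\Phi_m(L)$ is finite dimensional. By \eqref{std}, we may assume that $m=n+2k$ with $k\ge1$, and that $\Phi_{m-2}(L)$ is finite dimensional. Let $\Phi^0\subset\Phi_m(L)$ be the common kernel of the $\tau_l$, $l\ge0$. By \eqref{cups}, it is an $R$-submodule containing $(1-\pi^{(1)})\Phi_m(L)$. We claim that it has finite codimension.

First, by \eqref{rec} and \eqref{cups}, $\sum_dq_d\,\iota_{d+j}w\in\Phi^0$ for all $j\ge0$ and $w\in\Phi_{m-2}(L)$. So the image of $B(L)$ in $\Phi_m(L)/\Phi^0$ is finite dimensional.

Next, consider the finitely generated $R$-module $Q'=\Phi_m(L)/(\Phi^0+B(L))$. Choose a monic polynomial $h$ such that $h(x_i)=0$ on $\Phi_{m-2}(L)$ for all $1\le i\le m-2$. By \eqref{cups} and Lemma \ref{key}, $Q'$ is annihilated by
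$$
x_1+x_2,\quad h(x_3),\ \dots,\ h(x_m),\quad F.
$$
The leading parts of all but the last of these polynomials have the line $\CC\xi$ as their common zero set. The leading part of $F$ does not vanish at $\xi$. So these polynomials generate an ideal of finite codimension, and $Q'$ is finite dimensional. This proves the claim.

Now suppose that $v\in\Phi_m(L)$ satisfies $\gamma v\in\Phi^0$ for all $\gamma\in\Gamma_m$. Since $m>n$, every basis element of $\A(m,n)$ in Proposition \ref{tri} has a right factor $\tau_l\gamma$. Hence $\A(m,n)v=0$. The submodule generated by $v$ is then proper, so $v=0$. Thus $\Phi_m(L)$ embeds into the direct sum of $|\Gamma_m|$ copies of $\Phi_m(L)/\Phi^0$, and is finite dimensional.

(c)$\Rightarrow$(b). The space $\Phi_{n+2}(\Delta)$ is infinite dimensional, so $\Delta\ne L$.

Finally, let $\chi$ be rational. By Theorem \ref{class} and the implication (a)$\Rightarrow$(c), every irreducible subquotient of $\Delta$ has finite $K$-type. Since $\Delta$ does not, it has infinite length.
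\end{proof}

\begin{corollary}
The irreducible Harish-Chandra modules of finite $K$-type are exactly the modules $L(\nu,E)$ with rational central character. All other irreducible Harish-Chandra modules are standard.
\end{corollary}

\section{Spherical principal series and bimodules}

\subsection{Spherical principal series}

For a character $\chi$ of $Z(\g)$, the module ${\mathcal I}(\chi)$ of \cite{E} is $P_0/(\ker\chi)P_0$. Let $\nu=\chi|_{Z_0}$. The standard module with $n=0$ is $\Delta(\nu,\CC)=P_0/(\ker\nu)P_0$, and by Theorem \ref{class} it has a central character. So ${\mathcal I}(\chi)=\Delta(\nu,\CC)$ if this character is $\chi$, and ${\mathcal I}(\chi)=0$ otherwise. This completes the proof of Theorem \ref{main}, and gives the following answer to Problem 3.27 of \cite{E}.

\begin{corollary}\label{sph}
A nonzero module ${\mathcal I}(\chi)$ is reducible if and only if $\chi$ is rational. In that case it has infinite length, and its unique irreducible quotient $L$ has finite $K$-type. The space $\Phi_m(L)$ is the span of ${\rm Cup}(0,m)$ modulo the kernel of the pairing $(\beta,\alpha)\mapsto\chi(\beta\alpha)$, where $\beta\in{\rm Cap}(m,0)$ and $\beta\alpha\in\A(0,0)=Z_0$.
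\end{corollary}

\begin{proof}
Only the last statement is not contained in Theorems \ref{class} and \ref{crit}. It holds because $v\in\Phi_m({\mathcal I}(\chi))$ generates a proper submodule exactly when $\A(m,0)v=0$.
\end{proof}

\subsection{Rational characters}

Let $\g_1$ be the first summand of $\g$ in group type, and $\g_1=\g$ otherwise. Put $\eta=0,1,-1$ for $\g_1=\gl(W_{b_0})$, $\oo(W_{b_0})$, $\spp(W_{b_0})$ respectively. As in \cite{E}, let $C_k\in Z(\g_1)$ be the image of the invariant $X\mapsto\Tr_{W_{b_0}}(X^k)$ under the Duflo map. Thus $C_0=N$, and $C_k=0$ for odd $k$ if $\eta\ne0$. Set
$$
C(z)=\sum_{k\ge0}C_k\frac{z^k}{k!},\qquad\chi(z)=\chi(C(z)).
$$
Define a series $O(u)\in1+u^{-1}Z(\g_1)[[u^{-1}]]$ by
$$
-\frac{O'(u)}{O(u)}=\sum_{k\ge0}C_k\left((u-\tfrac12)^{-k-1}-(u+\tfrac12)^{-k-1}\right).
$$

The next lemma interpolates classical identities. Part (i) is the Perelomov--Popov formula \cite{PP}; for part (ii) compare \cite{N,U}.

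\begin{lemma}\label{pp}
(i) One has
$$
1-\frac{\eta}{2u}+\sum_{d\ge0}T_du^{-d-1}=\left(1-\frac{\eta}{2u}\right)O(u).
$$

(ii) For a $\g_1$-module $M$ and $b\in\{b_0,b_0^*\}$ one has
$$
C(z)|_{M\otimes W_b}-C(z)|_M=2\sinh(z/2)\,\varphi_b(x).
$$
Here $\varphi_{b_0}(x)=e^{xz}$ and $\varphi_{b_0^*}(x)=-e^{-xz}$ if $\eta=0$, and $\varphi_{b_0}(x)=e^{xz}-e^{-xz}$ otherwise.
\end{lemma}

\begin{proof}
Each coefficient of these identities is an equality between linear combinations of diagrams with coefficients polynomial in $N$. So it suffices to treat the classical Lie algebras with $N$ large and even. For these, it suffices to check the identities on the irreducible modules $V_\lambda$ with $\lambda$ deep in the dominant chamber, since such modules separate the elements of $U(\g_1)$.

Let ${\mathcal L}$ be the list of coordinates of $\lambda+\rho$, together with their negatives if $\eta\ne0$. On $V_\lambda$ we have
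$$
C(z)=\sum_{l\in{\mathcal L}}e^{lz},\qquad O(u)=\prod_{l\in{\mathcal L}}\frac{u-l+\frac12}{u-l-\frac12}.
$$
The module $V_\lambda\otimes W_{b_0}$ has one summand $V^{(l)}$ for each $l\in{\mathcal L}$. It is obtained by replacing $l$ with $l+1$, and also $-l$ with $-l-1$ if $\eta\ne0$. The operator $x$ acts on it by $l+\frac12$. For $\eta=0$, the summands of $V_\lambda\otimes W_{b_0^*}$ are obtained by replacing $l$ with $l-1$, and $x$ acts by $\frac12-l$. This gives (ii).

It also shows that the left side of (i) has a simple pole at $l+\frac12$ with residue $\dim V^{(l)}/\dim V_\lambda$. By the Weyl dimension formula, the right side has the same residue. The only other pole is $u=0$, for $\eta\ne0$, and the residues there agree because $O(0)=1$. Both sides equal $1$ at infinity, so they coincide.
\end{proof}

Let $\Lambda\subset\CC[[z]]$ be the $\ZZ$-span of the exponentials $e^{hz}$, $h\in\CC$.

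\begin{proposition}\label{expo}
A character $\chi$ is rational if and only if $2\sinh(z/2)\chi(z)\in\Lambda$.
\end{proposition}

\begin{proof}
By Lemma \ref{pp}(i), $\chi$ is rational if and only if $\chi(O(u))$ is a rational function. This holds if and only if $\chi(-O'/O)$ is an integer linear combination of fractions $(u-h)^{-1}$. The linear map $u^{-k-1}\mapsto z^k/k!$ sends $(u-h)^{-k-1}$ to $e^{hz}z^k/k!$. So it sends $(u-h)^{-1}$ to $e^{hz}$, and $-O'/O$ to $2\sinh(z/2)C(z)$.
\end{proof}

\subsection{Harish-Chandra bimodules}

Let the pair be of group type. Then $P_0=U(\kk)$ as a bimodule, and by Proposition \ref{graded}, $Z_0$ is the left copy of $Z(\kk)$. Hence $\Delta(\chi,\CC)=U_\chi$ for every character $\chi$ of $Z(\kk)$, and its submodules are the two-sided ideals. Corollary \ref{sph} and Proposition \ref{expo} now solve Problem 3.23 of \cite{E}.

\begin{theorem}\label{sigma}
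The algebra $U_\chi$ fails to be simple if and only if, for some $r$ and some complex numbers $a_j,b_j$,
$$
\chi(z)=\sum_{j=1}^r\frac{e^{a_jz}-e^{b_jz}}{2\sinh(z/2)},\qquad\sum_{j=1}^r(a_j-b_j)=t\qquad(K=GL_t),
$$
or
$$
\chi(z)=\sum_{j=1}^r\frac{\sinh(a_jz)}{\sinh(z/2)},\qquad2\sum_{j=1}^ra_j=\dim V\qquad(K=O_t,\ Sp_{2t}).
$$
An irreducible Harish-Chandra bimodule has finite $K$-type if and only if its left central character is of this form.
\end{theorem}

\begin{proof}
The series $2\sinh(z/2)\chi(z)$ vanishes at $0$, has derivative $\dim V$ there, and is odd if $K=O_t$ or $Sp_{2t}$. So it lies in $\Lambda$ exactly when $\chi(z)$ has the stated form. The last assertion follows from Theorem \ref{crit}.
\end{proof}

\begin{remark}
Consider the map $\Lambda\to\ZZ[\CC/\ZZ]$ which reduces exponents modulo $\ZZ$. By the formula for $\chi_{\lambda,\mu}$ in \cite{E}, it sends $2\sinh(z/2)\chi_{\lambda,\mu}(z)$ to $[t/2]-[-t/2]$ for all $\lambda,\mu$. For the characters in Theorem \ref{sigma}, the image can have arbitrarily many terms. Thus $\Sigma$ is much larger than the family $\chi_{\lambda,\mu}$, which answers the question following Proposition 3.24 in \cite{E}.
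\end{remark}

The classification also answers Question 3.25 of \cite{E} for all three series and all non-integer $\dim V$. For $GL_t$ with $t$ transcendental, the following result is the main theorem of \cite{U}.

\begin{corollary}
There is a nonzero Harish-Chandra bimodule with left central character $\chi_1$ and right central character $\chi_2$ if and only if
$$
\chi_2(z)-\chi_1(z)\in2\sinh(z/2)\Lambda.
$$
\end{corollary}

\begin{proof}
A nonzero finitely generated module has an irreducible quotient, so it is enough to find the right central characters $\chi_2$ of the modules $L=L(\chi_1,E)$. Choose a common eigenvector $v\in e_rE$ of the $x_i$, with eigenvalues $h_i$, where $e_r$ is as in the proof of Proposition \ref{morita}. Then $v$ is a morphism $\one\to L\otimes X$, where $X=W_{b_1}\otimes\dots\otimes W_{b_n}$ and $b_i\in\{b_0,b_0^*\}$. The right action of $\kk$ on $X$ is trivial, so $Z(\kk)$ acts on $L\otimes X$ on the right by $\chi_2$. The left and right actions of $Z(\kk)$ agree on an invariant vector. So Lemma \ref{pp}(ii) gives
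$$
\chi_2(z)=\chi_1(z)+2\sinh(z/2)\sum_{i=1}^n\varphi_{b_i}(h_i).
$$
Every choice of $n$, $e_r$ and $h_1,\dots,h_n$ occurs: take for $E$ an irreducible quotient of $H_ne_r/\sum_iH_ne_r(x_i-h_i)$. The sums $\sum_i\varphi_{b_i}(h_i)$ exhaust $\Lambda$ for $GL_t$. For $O_t$ and $Sp_{2t}$ they exhaust the odd elements of $\Lambda$, which suffices because $\chi_1(z)$ and $\chi_2(z)$ are even.
\end{proof}

We end with a question which our method leaves open.

\begin{problem}
For rational central characters, find closed formulas for the $K$-multiplicities of $L(\nu,E)$ and for the composition multiplicities of $\Delta(\nu,E)$.
\end{problem}

\end{document}
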